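\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\calclayout
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\renewcommand{\P}{\mathcal P}
\renewcommand{\L}{\mathcal L}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\q}{\mathbf q}
\newcommand{\eps}{\epsilon}
\renewcommand{\d}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Structure theorems in rough sets]{Structure theorems for elliptic, parabolic and Kolmogorov operators in rough sets\\ with arbitrary boundary measures}
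\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the $L^p$ Dirichlet problems for the operators
\[
\nabla_X\cdot(A\nabla_X),\qquad \nabla_X\cdot(A\nabla_X)-\partial_t,\qquad
\nabla_X\cdot(A\nabla_X)+X\cdot\nabla_Y-\partial_t
\]
in $\Omega$, $\Omega\times\R$ and $\Omega\times\R^m\times\R$. The matrix $A=A(X)$ is real, bounded, measurable and uniformly elliptic, and it need not be symmetric. If the open set $\Omega\subset\R^m$ satisfies the capacity density condition, then the three problems are equivalent, with the same exponent $p\in(1,\infty)$, for every Radon measure on $\partial\Omega$. Neither doubling nor connectivity is assumed. The equivalence of the last two problems extends to time-dependent coefficients and time-varying sets, and for measures of full support solvability implies uniqueness. An example for the Laplacian shows that the capacity condition cannot be dropped. We also prove that, in every domain, Kolmogorov measure is equivalent to the product of elliptic measure and Lebesgue measure on the cone over the convex hull of $\Omega$, and we give scale invariant bounds for the density.
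\end{abstract}

\maketitle

\section{Introduction}

Let $m\ge2$, and let $A=A(X,t)$ be a real, measurable $m\times m$ matrix function on $\R^m\times\R$ such that
\begin{equation}\label{ell}
\kappa^{-1}|\xi|^2\le A\xi\cdot\xi,\qquad |A\xi\cdot\zeta|\le\kappa|\xi||\zeta|,\qquad \xi,\zeta\in\R^m,
\end{equation}
for some $\kappa\ge1$. This is our only standing assumption on $A$. We study
\begin{align*}
\L_\E&:=\nabla_X\cdot(A\nabla_X),\\
\L_\P&:=\nabla_X\cdot(A\nabla_X)-\partial_t,\\
\L_\K&:=\nabla_X\cdot(A\nabla_X)+X\cdot\nabla_Y-\partial_t,
\end{align*}
where $(X,Y,t)\in\R^m\times\R^m\times\R$. The operator $\L_\E$ is considered only when $A=A(X)$. The associated elliptic, parabolic and Kolmogorov measures are denoted by $\omega_\E$, $\omega_\P$ and $\omega_\K$.

Litsg{\aa}rd and Nystr\"om \cite{LN} showed that the boundary behaviour of $\L_\P$ and $\L_\K$ can be read off from that of $\L_\E$. They work above a Lipschitz graph, with surface measure on the boundary. Their matrix $A=A(X)$ is symmetric and, as a qualitative assumption, smooth and equal to the identity outside a compact set. They compare the three measures on surface cubes, transfer reverse H\"older inequalities from $\omega_\E$ to $\omega_\P$ and $\omega_\K$, and deduce unique solvability of the $L^p$ Dirichlet problem for $\L_\K$. This recovers, for instance, the theorem of Fabes and Salsa \cite{FS} on Lipschitz cylinders. Their proof rests on the boundary Harnack inequalities of \cite{LN1}. They also indicate extensions to Lip$(1,1/2)$ domains and, for the pair $\L_\E,\L_\P$, to NTA domains with Ahlfors regular boundary. The passage back from $\L_\P$ to $\L_\E$ is more elementary, and is carried out in the half-plane by Nystr\"om \cite[Lemma 5.1]{N}.

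In this paper we remove the symmetry and the qualitative assumptions on $A$, all connectivity assumptions on the set, and all assumptions on the boundary measure. We use the following notion of solvability. The non-tangential maximal operator $N$ and the other terms are defined in Section \ref{secprelim}.

\begin{definition}\label{defsolv}
Let $1<p<\infty$ and let $\mu$ be a Radon measure on the boundary of the set in which $\L_\E$, $\L_\P$ or $\L_\K$ is considered. Write $u_f=\int f\d\omega$ for the corresponding measure $\omega$. The problem $D^p_\E(\mu)$, $D^p_\P(\mu)$ or $D^p_\K(\mu)$ is \emph{solvable}, with constant $K$, if
\begin{equation}\label{Dp}
\|N(u_f)\|_{L^p(\mu)}\le K\|f\|_{L^p(\mu)}
\end{equation}
for all continuous $f$ with compact support. It is \emph{uniquely solvable} if, in addition, for every $f\in L^p(\mu)$ there is exactly one weak solution $u$ with $N(u)\in L^p(\mu)$ and $u=f$ non-tangentially $\mu$-a.e., and this solution satisfies \eqref{Dp}.
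\end{definition}

The main results are Theorems \ref{thmmeasure}--\ref{thmexample} in Section \ref{secstruc}. For time-independent coefficients they give the following.

\begin{theorem}\label{thmintro}
Let $A=A(X)$, let $\Omega\subset\R^m$ be an open set satisfying the capacity density condition, let $\mu$ be any Radon measure on $\partial\Omega$, and let $1<p<\infty$. Then the problems
\[
D^p_\E(\mu),\qquad D^p_\P(\mu\otimes\mathrm dt),\qquad D^p_\K(\mu\otimes\mathrm dY\mathrm dt)
\]
are either all solvable or all unsolvable. If they are solvable and $\mu$ has support $\partial\Omega$, then they are uniquely solvable.
\end{theorem}

As an illustration, let $m\ge3$ and $A=I$. Assume that $\Omega$ satisfies the interior corkscrew condition, that $\partial\Omega$ is $(m-1)$-Ahlfors regular, and that either $\Omega$ is bounded or $\partial\Omega$ is unbounded. Let $\sigma$ be surface measure. By \cite{AHMMT}, $D^p_\E(\sigma)$ is solvable for some $p<\infty$ if and only if $\partial\Omega$ is uniformly rectifiable and $\Omega$ satisfies the weak local John condition. Theorem \ref{thmintro} shows that the same geometric condition characterizes the solvability of $D^p_\K(\sigma\otimes\mathrm dY\mathrm dt)$ for some $p<\infty$.

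In the generality of Theorem \ref{thmintro} there is no boundary Harnack inequality, and solvability cannot be reformulated through reverse H\"older inequalities and the maximal function on $\partial\Omega$. We argue instead with the underlying diffusion. The iteration algorithm of Rubio de Francia \cite{R}, applied to the operator $f\mapsto N(u_f)$ itself, produces a weight $G$ with $N(u_G)\lesssim G$. When paths are weighted by the value of $G$ at their exit point, the number of Whitney scale steps they take still has exponential tails. We then use the interior estimates once along each path, at the largest scale that it visits. To pass from $\L_\P$ to $\L_\K$ we also need coordinates on the Galilean group in which its balls look like products, and we build these from shifted dyadic grids.

It is natural to ask whether the equivalence holds for every open set and every measure. Theorem \ref{thmexample} shows that it does not, even for the Laplacian. The example uses a non-doubling measure and, like Theorem \ref{thmintro}, the same aperture in all three problems. We do not decide what happens without the capacity condition if $\mu$ is doubling or if a loss of aperture is allowed. We also require the capacity condition at all scales, which excludes exteriors of compact sets.

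Section \ref{secprelim} contains the definitions and Section \ref{secstruc} the statements. In Section \ref{seclocal} we collect the local estimates. The three measures are compared in Section \ref{secmeasure}, the Dirichlet problem is treated in Section \ref{secDP}, and the example is constructed in Section \ref{secexample}.

\section{Preliminaries}\label{secprelim}

\subsection{Group law and metric}
We write $Z=(X,t)$ and $P=(X,Y,t)=(Z,Y)$. The class of operators $\L_\K$ is preserved by the dilations $(X,Y,t)\mapsto(rX,r^3Y,r^2t)$ and by left translations for the group law
\[
(X,Y,t)\circ(X',Y',t')=(X+X',\,Y+Y'-t'X,\,t+t').
\]
We set
\begin{align*}
\rho(Z,Z')&:=\max\{|X-X'|,\ |t-t'|^{1/2}\},\\
d(P,P')&:=\max\{\rho(Z,Z'),\ |Y'-Y-(t-t')X|^{1/3}\},
\end{align*}
and $\B_r(P):=\{P':d(P,P')<r\}$. The function $\rho$ is a metric. The function $d$ is left invariant and homogeneous. It is not symmetric, but
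\begin{equation}\label{triangle}
d(P,P'')\le d(P,P')+d(P',P'').
\end{equation}
Indeed, if the terms on the right are $r$ and $s$, then $|Y''-Y-(t-t'')X|\le r^3+s^3+|t'-t''||X'-X|\le(r+s)^3$. Euclidean balls are denoted by $B(X,r)$.

\subsection{Weak solutions}
A weak solution of $\L_\K u=0$ in an open set is a continuous function $u$ with $\nabla_Xu\in L^2_{\rm loc}$ such that
\[
\iiint\big(A\nabla_Xu\cdot\nabla_X\varphi+u\,(X\cdot\nabla_Y-\partial_t)\varphi\big)\d X\d Y\d t=0
\]
for all test functions $\varphi$. Weak solutions for $\L_\P$ and $\L_\E$ are those which are independent of $Y$ and of $(Y,t)$, respectively.

\subsection{The diffusion and the associated boundary measures}
By Aronson \cite{A}, the fundamental solution of $\L_\P$ is locally H\"older continuous, has total mass one, satisfies the Chapman--Kolmogorov identity, and has two-sided Gaussian bounds. It is therefore the transition density of a strong Markov process $Z_s=(X_s,t-s)$, $s\ge0$, with continuous paths. We put
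\[
Y_s:=Y+\int_0^sX_\sigma\d\sigma,\qquad P_s:=(X_s,Y_s,t-s).
\]
A superscript on $\Pb$ or $\Ex$ indicates the starting point. If $A=A(X)$, then $X_s$ is itself a time-homogeneous Markov process.

Let $D\subsetneq\R^{m+1}$ be a non-empty open set and let $\tau=\tau_D$ be the exit time of $Z_s$ from $D$. We consider $\L_\P$ in $D$ and $\L_\K$ in $D\times\R^m$. The measures $\omega_\P^Z$ and $\omega_\K^P$ are the laws of $Z_\tau$ and $P_\tau$ on the event $\{\tau<\infty\}$. If $D=\Omega\times\R$ and $A=A(X)$, then $\omega_\E^X$ is the law of $X_\tau$ on this event. Functions of the exit point are understood to vanish when $\tau=\infty$. In the thick sets defined next, these measures represent the unique bounded solution of the continuous Dirichlet problem; see Remark \ref{remcont}.

We write $\delta(Z):=\rho(Z,\partial D)$. In a cylinder this is $\delta(X)=\dist(X,\partial\Omega)$.

\subsection{Thick sets and uniform domains}
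An open set $\Omega\subsetneq\R^m$ satisfies the \emph{capacity density condition} (CDC) if, for some $c_0>0$,
\[
\operatorname{cap}\big(\overline B(z,r)\setminus\Omega,\,B(z,2r)\big)\ge c_0r^{m-2}\qquad\text{for all }z\in\partial\Omega,\ r>0,
\]
where $\operatorname{cap}$ is the condenser capacity for the Laplacian.

We call $D\subset\R^{m+1}$ \emph{thick}, with constants $a_0>1$ and $\eta\in(0,1)$, if for all $Z\in D$
\begin{equation}\label{thick}
\Pb^Z\big(Z_s\text{ leaves $D$ before it leaves }\{Z':\rho(Z,Z')<a_0\delta(Z)\}\big)\ge\eta .
\end{equation}
This is a Bourgain type estimate for parabolic measure. Cylinders over sets with the CDC are thick for every $a_0>1$, by Lemma \ref{lemCDC}. Lip$(1,1/2)$ graph domains are thick for some $a_0$, by the interior lower bound for the Green function of a cylinder \cite{A}. For capacity and Hausdorff content conditions leading to estimates of this type in time-varying sets, see \cite{HHK}.

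A domain $\Omega$ is \emph{uniform}, with constant $M$, if any two points $X,X'\in\Omega$ are joined by a curve of length at most $M|X-X'|$ along which $M\delta$ is at least the arclength to the nearer endpoint. Such a domain has corkscrew points and Harnack chains.

\subsection{The non-tangential maximal operator}
Fix an aperture $a>1$. For the three operators, the cones with vertex at a boundary point $z$, respectively $\xi$, are
\[
\{X\in\Omega:|z-X|<a\delta(X)\},\qquad\{Z\in D:\rho(z,Z)<a\delta(Z)\},
\]
\[
\{P=(Z,Y)\in D\times\R^m:d(\xi,P)<a\delta(Z)\}.
\]
We let $N(u)$ be the supremum of $|u|$ over the cone, and $N_\eps(u)$ the supremum over the part of the cone where $\delta<\eps$. The supremum over the empty set is $0$. Both functions are lower semicontinuous. We say that $u=f$ non-tangentially at $\xi$ if $N_\eps(u-f(\xi))(\xi)\to0$ as $\eps\to0$.

\subsection{Conventions}
The letter $c\ge1$ denotes a constant which depends only on $m$, $\kappa$ and the structural parameters of the statement at hand, and which may change from line to line. A domain is a connected open set.

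\section{Statements of the structural theorems}\label{secstruc}

We begin with the measures. For $A=A(X)$ the problem is invariant under translations in $(Y,t)$, so we may place the pole at $(X,0,0)$. Let
\[
\mathcal C:=\{(Y,t):t<0,\ Y/|t|\in\conv\Omega\},
\]
where $\conv$ denotes the convex hull.

\begin{theorem}\label{thmmeasure}
Let $A=A(X)$, let $\Omega\subsetneq\R^m$ be any domain, let $X\in\Omega$, and put $R:=\delta(X)$. Then
\[
\mathrm d\omega_\K^{(X,0,0)}(z,Y,t)=k(z,Y,t)\d\omega_\E^X(z)\d Y\d t,
\]
and the following hold almost everywhere with respect to $\omega_\E^X\otimes\mathrm dY\mathrm dt$.
\begin{enumerate}
\item[(i)] $k\le c(m,\kappa)R^{-3m-2}$.
\item[(ii)] $k(z,Y,t)>0$ if and only if $(Y,t)\in\mathcal C$.
\item[(iii)] Assume that $\Omega$ is uniform and satisfies the CDC. Let $\Lambda\ge2$ and
$\Omega_\Lambda:=\{X'\in\Omega:|X'-X|\le\Lambda R,\ \delta(X')\ge R/\Lambda\}$. Then $k\ge c^{-1}R^{-3m-2}$, with $c=c(m,\kappa,M,c_0,\Lambda)$, on the set where
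\[
|z-X|\le\Lambda R,\qquad R^2/\Lambda\le-t\le\Lambda R^2,\qquad Y/|t|\in\conv\Omega_\Lambda .
\]
\end{enumerate}
The same statements hold for the density of $\omega_\P^{(X,0)}$ with respect to $\omega_\E^X\otimes\mathrm dt$, with $R^{-2}$ in place of $R^{-3m-2}$ and with the conditions on $Y$ omitted.
\end{theorem}

\begin{remark}
Let $\Omega$ be a Lipschitz graph domain, and let $\Delta=\Delta_r(X_0,Y_0,t_0)$ and $A^+_{c\Delta,\Lambda}$ be a surface cube and its pole as in \cite{LN}. Seen from this pole, the points of $\Delta$ have elapsed time close to $c^2r^2$ and mean velocity $Y/|t|=X_0+\frac23c\Lambda re_m+O(r)$. Hence (i) and (iii) apply on all of $\Delta$. This gives Theorems 3.1 and 3.2 of \cite{LN} for non-symmetric measurable $A$, and with any measure in place of surface measure.
\end{remark}

Next we state the transference theorem for the Dirichlet problem.

\begin{theorem}\label{thmtransfer}
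Let $1<p<\infty$.
\begin{enumerate}
\item[(i)] Let $A=A(X)$, let $\Omega$ satisfy the CDC, let $a>1$, and let $\mu$ be a Radon measure on $\partial\Omega$. Then $D^p_\E(\mu)$ is solvable if and only if $D^p_\P(\mu\otimes\mathrm dt)$ is solvable.
\item[(ii)] Let $A=A(X,t)$, let $D\subset\R^{m+1}$ be thick, let $a>a_0$, and let $\mu$ be a Radon measure on $\partial D$. Then $D^p_\P(\mu)$ is solvable if and only if $D^p_\K(\mu\otimes\mathrm dY)$ is solvable.
\end{enumerate}
If the first problem has constant $K\ge1$, then the second has constant $cK^5$ in {\rm(i)} and $cK^{3m+3}$ in {\rm(ii)}, where $c$ depends only on $m$, $\kappa$, $p$, $a$, and on $c_0$ or $(a_0,\eta)$. The implication from the second problem to the first holds in every open set, with the same constant.
\end{theorem}

\begin{theorem}\label{thmunique}
In the situations of Theorem \ref{thmtransfer}, assume that the support of $\mu$ is the whole boundary. Then each of the problems is uniquely solvable as soon as it is solvable.
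\end{theorem}

Theorem \ref{thmintro} follows from Theorems \ref{thmtransfer} and \ref{thmunique} together with Lemma \ref{lemCDC}. Our last result shows that a hypothesis on the set is needed.

\begin{theorem}\label{thmexample}
Let $m=2$, $A=I$, $a>1$ and $1<p<\infty$. There are an open set $\Omega\subset\R^2$ and a Radon measure $\mu$ with support $\partial\Omega$ such that $D^p_\E(\mu)$ is solvable, while $D^p_\P(\mu\otimes\mathrm dt)$ and $D^p_\K(\mu\otimes\mathrm dY\mathrm dt)$ are not.
\end{theorem}

\section{Local regularity and boundary estimates}\label{seclocal}

\subsection{Interior estimates}
The estimates in the next lemma go back to \cite{PP} and \cite{GIMV}. For general matrices satisfying \eqref{ell} we refer to \cite{DMNZ}.

\begin{lemma}\label{leminterior}
There are $c\ge1$ and $\eps_*\in(0,1)$, depending only on $m$ and $\kappa$, such that the following hold for weak solutions of $\L_\K u=0$ and $P=(X,Y,t)$.
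\begin{enumerate}
\item[(i)] If $u$ is a solution in $\B_r(P)$, then $|u(P)|\le cr^{-4m-2}\iiint_{\B_r(P)}|u|$.
\item[(ii)] If $u\ge0$ is a solution in $\B_{cr}(P)$, then $u\le cu(P)$ in $\B_{\eps_*r}(X,Y+r^2X,t-r^2)$.
\item[(iii)] A uniformly bounded family of solutions is locally uniformly H\"older continuous, and its $X$-gradients are bounded in $L^2_{\rm loc}$.
\end{enumerate}
\end{lemma}

By (iii), a bounded pointwise limit of weak solutions is a weak solution. This remains true if the coefficients vary and converge almost everywhere.

\begin{lemma}\label{lemmean}
Let $O\subset\R^{m+1}$ be open.
\begin{enumerate}
\item[(i)] If $F$ is a bounded Borel function, then $u(P)=\Ex^PF(P_{\tau_O})$ is a weak solution in $O\times\R^m$.
\item[(ii)] Let $C=B\times(t_0,t_1)\Subset O$, where $B$ is a ball. If $u$ is a weak solution in $O\times\R^m$ which is bounded on $\overline C\times\R^m$, then $u(P)=\Ex^Pu(P_{\tau_C})$ in $C\times\R^m$.
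\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose first that $O=C$ is a cylinder as in (ii) and that $F$ is continuous. For smooth $A$ the claim is classical, by It\^o's formula and H\"ormander's theorem. For general $A$ we mollify the coefficients. The fundamental solutions converge locally uniformly \cite{A}, and the Gaussian upper bound gives tightness, so the laws of the processes converge weakly. By the Gaussian lower bound and the zero-one law, a path starting on $\partial B$ enters the exterior of $\overline B$ immediately. Hence $P_{\tau_C}$ is almost surely a continuous functional of the path. The approximating solutions therefore converge pointwise to $u$, and $u$ is a weak solution. The monotone class theorem extends this to bounded Borel $F$. For general $O$, the strong Markov property gives $u(P)=\Ex^Pu(P_{\tau_C})$ for all $C\Subset O$, and the previous case applies.

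(ii) Let $w(P):=u(P)-\Ex^Pu(P_{\tau_C})$. By (i) and the regularity of $\partial B$ just noted, $w$ is a bounded weak solution which vanishes continuously on the lateral and initial boundary of $C\times\R^m$. As $A$ is independent of $Y$, we may mollify $w$ in $Y$ and assume that it is smooth in that variable. Put $\Phi:=\sqrt{1+|Y|^2}+(t-t_0)\sup_B|X|$. Then $\L_\K\Phi\le0$, so $w-\eps\Phi$ is a subsolution. Its positive part has bounded support which stays away from the lateral and initial boundary. Testing with this positive part shows that it vanishes. Letting $\eps\to0$, and arguing likewise for $-w$, we get $w=0$.
\end{proof}

We shall iterate part (ii) as follows. Let $S_0=0$, and let $S_{n+1}$ be the first time after $S_n$ at which $\rho(Z_{S_n},Z_s)=\frac12\rho(Z_{S_n},\partial O)$. Since paths are continuous, $S_n\uparrow\tau_O$. If $u$ is a weak solution which is bounded over compact subsets of $O$, then
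\begin{equation}\label{chain}
|u(P)|\le\Ex^P|u(P_{S_n})|.
\end{equation}
If $u$ is bounded, then $u(P)=\Ex^Pu(P_{S_n})$.

\subsection{Estimates in thick sets}

\begin{lemma}\label{lemCDC}
If $\Omega$ satisfies the CDC, then $\Omega\times\R$ is thick for every $a_0>1$, with $\eta=\eta(m,\kappa,c_0,a_0)$.
\end{lemma}

\begin{proof}
We may assume that the starting point is $(X,1)$ and that $\delta(X)=1$. Let $z$ be a nearest boundary point, and put $r:=\frac12\min\{1,a_0-1\}$, $B:=B(X,a_0)$ and $H:=\overline B(z,r)\setminus\Omega$. Let $\lambda$ be the equilibrium measure of $H$ in $B(z,2r)$. Its mass is comparable to $1$, and its Newtonian potential (logarithmic if $m=2$) is at most $c$. With $G$ the Green function of $\L_\P$ in $B\times\R$, set
\[
w(X',t'):=\int_0^{t'}\!\!\int_HG(X',t';X'',t'')\d\lambda(X'')\d t''.
\]
The Gaussian upper bound gives $w\le c$ for $t'\le2$. The interior lower bound for $G$ in \cite{A} gives $w(X,1)\ge c^{-1}$. The function $w$ is a solution in $O:=(B\setminus H)\times(0,2)$, and it vanishes continuously on $\partial B\times[0,2)$ and on $(B\setminus H)\times\{0\}$. Letting $n\to\infty$ in \eqref{chain}, we obtain $c^{-1}\le c\,\Pb^{(X,1)}(X_{\tau_O}\in H)$. On this event the path reaches $\R^m\setminus\Omega$ by time $1$ without leaving $B$.
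\end{proof}

Let $D$ be thick. We divide each path into \emph{steps}. Put $T_0=0$ and, on $\{T_n<\tau\}$,
\[
T_{n+1}:=\inf\{s>T_n:\rho(Z_{T_n},Z_s)\ge a_0\delta(Z_{T_n})\}.
\]
The number of steps is $\nu:=\min\{n\ge1:\tau\le T_n\}$, so that $\{\nu>n\}=\{T_n<\tau\}$. Integrating $X_s-X_{T_n}$, we see that
\begin{equation}\label{step}
d(P_{T_n},P_s)\le a_0\delta(Z_{T_n})\qquad\text{for }T_n\le s\le T_{n+1}.
\end{equation}

\begin{lemma}\label{lemsteps}
Let $D$ be thick, and start the process at $P=(Z,Y)$.
\begin{enumerate}
\item[(i)] $\Pb(\nu>n)\le(1-\eta)^n$. In particular $\tau<\infty$ almost surely.
\item[(ii)] Up to the end of the $n$th step, $\delta(Z_s)$ and $d(P,P_s)$ are at most $(1+a_0)^n\delta(Z)$.
\item[(iii)] The expected time spent in $\{\delta\le\eps\}$ before $\tau$ is at most $a_0^2\eps^2/\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{thick} and the strong Markov property. Part (ii) follows by induction from \eqref{triangle} and \eqref{step}. For (iii), begin a step at the first visit to $\{\delta\le\eps\}$, begin the next one at the first visit after this step has ended, and so on. Each such step lasts at most $a_0^2\eps^2$, and ends the path with conditional probability at least $\eta$.
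\end{proof}

\begin{remark}\label{remcont}
Let $D$ be thick and let $F$ be bounded and continuous. By (i) and (ii), the solution $u_F$ attains the values $F$ continuously. It is the only bounded solution which does so, as we see by letting $n\to\infty$ in \eqref{chain}.
\end{remark}

\section{Comparison of the measures: Theorem \ref{thmmeasure}}\label{secmeasure}

In this section $A=A(X)$. After a left translation and a dilation we may assume that the pole is the origin and that $R=1$. We write $W=(Y,t)$ and $W_s:=(\int_0^sX_\sigma\d\sigma,-s)$. For a bounded Borel function $F\ge0$ on $\partial\Omega\times\R^{m+1}$ with bounded support we put
\[
g(z):=\int F(z,W)\d W,\qquad U_g(X):=\Ex^Xg(X_\tau).
\]
The solution with data $F$ is
\begin{equation}\label{uF}
u_F(X,W)=\Ex^XF(X_\tau,W+W_\tau).
\end{equation}

\subsection{The upper bound}
By \eqref{uF} and Fubini's theorem, $\int u_F(X,W)\d W=U_g(X)$. Lemma \ref{leminterior} (i) and the elliptic Harnack inequality give
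\[
u_F(0,0)\le c\int_{B(0,1/2)}U_g(X)\d X\le cU_g(0).
\]
This proves the existence of $k$ and part (i). The same argument applies to $\omega_\P$. The mean velocity $\tau^{-1}\int_0^\tau X_s\d s$ belongs to the open convex set $\conv\Omega$, so $k=0$ outside $\partial\Omega\times\mathcal C$.

\subsection{Positivity}
The compact sets
\[
\mathcal C_\Lambda:=\{(Y,t):\Lambda^{-1}\le-t\le\Lambda,\ Y/|t|\in\conv\Omega_\Lambda\}
\]
increase to $\mathcal C$. We use Harnack chains along admissible curves, as in \cite{AEP}. In the next lemma it is important that $\eps$ does not depend on $X'$.

\begin{lemma}\label{lemharnack}
There is $\eps=\eps(m,\Lambda)>0$ with the following property. Let $X'\in\Omega$, and suppose that any two points of $\Omega_\Lambda\cup\{X'\}$ are joined by a curve in $\Omega$ of length at most $L$ on which $\delta\ge1/L$. If $u\ge0$ is a weak solution in $\Omega\times\R^{m+1}$ and $\dist(W,\mathcal C_\Lambda)\le\eps$, then
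\[
u(X',W)\le c(m,\kappa,\Lambda,L)\,u(0,0).
\]
\end{lemma}

\begin{proof}
Write $W=(Y,-T)$. If $\eps$ is small, then $1/(2\Lambda)\le T\le2\Lambda$. By Carath\'eodory's theorem there is a convex combination of points $X^0,\dots,X^m\in\Omega_\Lambda$ such that $|Y-T\sum\lambda_iX^i|\le c(\Lambda)\eps$. Let $\gamma:[0,T]\to\Omega$ go from $0$ through $X^0,\dots,X^m$ to $X'$. It travels along the given curves at constant speed for a total time $\vartheta T$, and rests at $X^i$ for a time $(1-\vartheta)\lambda_iT$. If $\vartheta=\vartheta(\eps,\Lambda,L)\le1/2$ is small, then $|Y-\int_0^T\gamma|\le c(\Lambda)\eps$.

The longest rest lasts at least $1/(4(m+1)\Lambda)$. During this rest we add to $\gamma$ a tent-shaped perturbation whose integral is $Y-\int_0^T\gamma$. Its height is at most $c(m,\Lambda)\eps$, which is less than $1/(2\Lambda)$ if $\eps$ is small. The new curve, still called $\gamma$, satisfies $\int_0^T\gamma=Y$. Its Lipschitz constant and the values of $1/\delta$ on it are bounded in terms of $m$, $\Lambda$ and $L$.

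Let $P(s):=(\gamma(s),\int_0^s\gamma,-s)$. In Lemma \ref{leminterior} (ii) with $P=P(s)$, the $d$-distance from the centre of the small ball to $P(s+r^2)$ is at most $cr^{4/3}$. This is less than $\eps_*r$ for small $r$, and then $u(P(s+r^2))\le cu(P(s))$. A bounded number of iterations completes the proof.
\end{proof}

Assume that $F$ vanishes outside $\partial\Omega\times\mathcal C_\Lambda$. We apply the lemma to $u_F$ and integrate in $W$ over the $\eps$-neighbourhood of $\mathcal C_\Lambda$. By \eqref{uF},
\begin{equation}\label{lower}
\Ex^{X'}\big[g(X_\tau);\,|W_\tau|\le\eps\big]\le c(m,\kappa,\Lambda,L)\,u_F(0,0).
\end{equation}
Since $\Omega$ is connected, a finite $L$ exists for every $X'\in\Omega$.

Suppose that $u_F(0,0)=0$. Then the left side of \eqref{lower} vanishes for all $X'$. By the Markov property,
\[
\Ex^0\big[g(X_\tau);\ s<\tau<\infty,\ |W_\tau-W_s|\le\eps\big]=0
\]
for every rational $s>0$. These events cover $\{\tau<\infty\}$, so $U_g(0)=0$. Thus every $\omega_\K$-null subset of $\partial\Omega\times\mathcal C_\Lambda$ is null for $\omega_\E^0\otimes\mathrm dW$. This proves (ii).

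\subsection{The lower bound in uniform domains}
The proof of the following lemma combines the argument for the Carleson estimate in \cite{CFMS} with the method of \cite{CM,B} for the lifetime of a conditioned diffusion.

\begin{lemma}\label{lemtight}
Let $\Omega$ be uniform and satisfy the CDC. Let $z\in\partial\Omega$, $0<r<\diam\Omega$, and let $X'\in B(z,r)\cap\Omega$ be a corkscrew point, so that $\delta(X')\ge r/c(M)$. There is $c_1=c_1(m,\kappa,M,c_0)$ such that
\[
\Ex^{X'}\Big[g(X_\tau);\ \tau\le c_1r^2,\ \sup_{s\le\tau}|X_s-z|\le c_1r\Big]\ge\tfrac12U_g(X')
\]
for all bounded Borel $g\ge0$ vanishing outside $B(z,r)$.
\end{lemma}

\begin{proof}
We may assume that $r=1$ and that $h:=U_g$ satisfies $h(X')=1$. We use Lemma \ref{lemsteps} with $a_0=2$. By Harnack chains there is $b=b(m,\kappa,M)$ such that
\begin{equation}\label{growth}
h\le c(\lambda)\,\delta^{-b}\quad\text{in }\Omega\cap B(z,\lambda),\qquad\lambda\ge3.
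\end{equation}

We first show that $h\le c$ in $\Omega\setminus B(z,2)$. Fix $n$ with $(1-\eta)^n\le1/2$. If $\overline B(X,3^n\delta(X))$ does not meet $B(z,1)$, then $h(X)=\Ex^X[h(X_{T_n});\nu>n]$, so this ball contains a point where $h\ge\frac32h(X)$. Suppose that $|X-z|=2$ and that $H:=h(X)$ is large. Iterating, we find points $X^j$ with $h(X^j)\ge(3/2)^jH$, and \eqref{growth} gives $|X^{j+1}-X^j|\le c((3/2)^jH)^{-1/b}$. For $H$ large all these points stay within distance $1/2$ of $X$, so the iteration never stops. This is impossible since $h$ is bounded. Hence $h\le c$ on $\Omega\cap\partial B(z,2)$, and the claim follows from the strong Markov property.

Let $\sigma$ be the exit time from $B(z,\lambda)$. By the claim and Lemma \ref{lemsteps} (i), (ii), we can fix $\lambda$ so large that
\[
\Ex^{X'}[g(X_\tau);\sigma<\tau]=\Ex^{X'}[h(X_\sigma);\sigma<\tau]\le c\,\Pb^{X'}(\sigma<\tau)\le\tfrac14 .
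\]
For $j\ge0$, the path reaches $\{h\ge2^j\}$ with probability at most $2^{-j}$. Inside $B(z,\lambda)$ this set lies in $\{\delta\le c2^{-j/b}\}$, by \eqref{growth}. Lemma \ref{lemsteps} (iii) now gives
\[
\Ex^{X'}[(\tau\wedge\sigma)g(X_\tau)]=\Ex^{X'}\!\int_0^{\tau\wedge\sigma}h(X_s)\d s\le c\lambda^2+c\sum_{j\ge0}2^{j+1}2^{-j}2^{-2j/b}\le c.
\]
Therefore $\Ex^{X'}[g(X_\tau);c_1<\tau\le\sigma]\le1/4$ if $c_1\ge\lambda$ is large enough.
\end{proof}

To prove (iii), choose $r\in(0,1)$ with $c_1r^2(1+\Lambda+c_1r)\le\eps$. It suffices to consider data $F$ vanishing outside $B(z,r)\times\mathcal C_\Lambda$, where $z\in\partial\Omega$ and $|z|\le\Lambda$. Let $X'$ be as in Lemma \ref{lemtight}. On the event in that lemma we have $|W_\tau|\le\eps$. By uniformity, $L$ in \eqref{lower} is bounded in terms of $M$, $\Lambda$ and $r$. Using Harnack's inequality, Lemma \ref{lemtight} and \eqref{lower}, we obtain
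\[
U_g(0)\le cU_g(X')\le cu_F(0,0).
\]
This is (iii). The positivity and the lower bound for $\omega_\P$ follow by integration in $Y$, since $B(0,1/2)\subset\Omega_\Lambda$. The proof of Theorem \ref{thmmeasure} is complete.

\begin{remark}
For $\L_\P$, two-sided estimates closely related to (iii) are provided by the Dirichlet heat kernel bounds in inner uniform domains; see \cite{LSC}.
\end{remark}

\section{The $L^p$ Dirichlet problem: Theorems \ref{thmtransfer} and \ref{thmunique}}\label{secDP}

We prove the two parts of Theorem \ref{thmtransfer} together. In each part there is a \emph{base} set $\D$, with points $Z$, and a \emph{fibre} variable $V\in\mathbb V$.
\begin{enumerate}
\item[(I)] For part (i), $\D=\Omega$, $Z=X$, $\rho$ is the Euclidean distance, and $V=t\in\mathbb V=\R$. We put $\beta=2$, $\q=2$ and $\ell(Z,Z')=0$. We fix $a_0\in(1,a)$ and use Lemma \ref{lemCDC}.
\item[(II)] For part (ii), $\D=D$, $Z=(X,t)$ and $V=Y\in\mathbb V=\R^m$. We put $\beta=3$, $\q=3m$ and $\ell(Z,Z')=(t-t')X$.
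\end{enumerate}
In both cases we write $P=(Z,V)$ and
\[
d(P,P')=\max\{\rho(Z,Z'),\ |V'-V-\ell(Z,Z')|^{1/\beta}\},
\]
and $\B_r(P)$ is the corresponding ball. In case (I), $d$ is the parabolic metric. Thus \eqref{triangle}, \eqref{step} and Lemma \ref{lemsteps} hold in both cases. The quantities $\tau$, $T_n$, $\nu$ and $V_s-V_0$ depend only on the base path $(Z_s)$. By Lemma \ref{leminterior} (i), a solution in $\B_r(P)$ satisfies
\begin{equation}\label{fibrebound}
|u(P)|\le cr^{-\q}\sup_{\rho(Z,Z')<r}\int_{\mathbb V}\big(|u|1_{\B_r(P)}\big)(Z',V')\d V'.
\end{equation}
We write $U_f(Z)=\Ex^Zf(Z_\tau)$ and $u_F(P)=\Ex^PF(P_\tau)$. Cones in $\D$ and in $\D\times\mathbb V$ are denoted by $\gamma(z)$ and $\Gamma(z,V)$. If $Z\in\gamma(z)$, then
\begin{equation}\label{lift}
(Z,V+\ell(z,Z))\in\Gamma(z,V)\qquad\text{for all }V\in\mathbb V.
\end{equation}

In any open set, the estimate \eqref{Dp} extends to all Borel functions $f$ with values in $[0,\infty]$. For lower semicontinuous $f$ this follows by monotone convergence, and in general from the Vitali--Carath\'eodory theorem.

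\subsection{Descending to the base}
This direction is elementary, and we argue as in \cite[Lemma 5.1]{N}. Let $f\in C_c(\partial\D)$, let $\chi\in C_c(\mathbb V)$ with $\|\chi\|_p=1$, and put $F_L(z,V):=f(z)\chi(V/L)$. By dominated convergence,
\[
u_{F_L}(Z,LV+\ell(z,Z))\to U_f(Z)\chi(V)\qquad\text{as }L\to\infty.
\]
Hence $\liminf_{L\to\infty}N(u_{F_L})(z,LV)\ge N(U_f)(z)|\chi(V)|$, by \eqref{lift}. If the problem in $\D\times\mathbb V$ is solvable with constant $K$, then Fatou's lemma gives
\[
\|N(U_f)\|_p^p\le\liminf_{L\to\infty}L^{-\dim\mathbb V}\|N(u_{F_L})\|_p^p\le K^p\|f\|_p^p.
\]
Thickness has not been used.

\subsection{Admissible weights}
Let $K\ge2$. A Borel function $G:\partial\D\to[0,\infty]$ is \emph{$K$-admissible} if $N(U_G)\le KG$ at every point of $\partial\D$. Put
\[
\theta:=1-\frac\eta K,\qquad\eps_0:=\min\Big\{\frac14,\frac{a-a_0}{a+1}\Big\}.
\]

\begin{lemma}\label{lemweight}
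Let $G$ be $K$-admissible, $h:=U_G$ and $Z\in\D$. Then
\begin{align}
&h(Z')\le K\eta^{-1}h(Z)&&\text{if }\rho(Z,Z')<\eps_0\delta(Z),\label{hharnack}\\
&\Ex^Z[G(Z_\tau);\nu>n]\le\theta^nh(Z)&&\text{for }n\ge0.\label{hdecay}
\end{align}
\end{lemma}

\begin{proof}
Let $G_*$ be the infimum of $G(z)$ over all $z\in\partial\D$ with $\rho(Z,z)<a_0\delta(Z)$. By \eqref{thick},
\[
h(Z)\ge\Ex^Z[G(Z_\tau);\nu=1]\ge\eta G_*.
\]
Let $\rho(Z,Z')<\eps_0\delta(Z)$. Since $a_0+\eps_0\le a(1-\eps_0)$, we have $Z'\in\gamma(z)$ for each such $z$. Hence $h(Z')\le KG_*$, and \eqref{hharnack} follows. Taking $Z'=Z$ we get $\Ex^Z[G(Z_\tau);\nu=1]\ge\eta h(Z)/K$, which gives \eqref{hdecay} for $n=1$. By the strong Markov property,
\[
\Ex^Z[G(Z_\tau);\nu>n+1]\le\theta\,\Ex^Z[h(Z_{T_n});\nu>n]=\theta\,\Ex^Z[G(Z_\tau);\nu>n].\qedhere
\]
\end{proof}

The next lemma is the main step. It is a pointwise estimate, and the measure $\mu$ does not appear in it.

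\begin{lemma}\label{lemkey}
Let $F\ge0$ be a bounded Borel function on $\partial\D\times\mathbb V$, let $P_0=(Z_0,V_0)\in\D\times\mathbb V$, and let $G_1,\dots,G_J$ be $K$-admissible. Assume that for each $r\ge\delta(Z_0)$ there is an index $i$ such that
\begin{equation}\label{majorant}
\int_{\mathbb V}\big(F1_{\B_r(P_0)}\big)(z,V)\d V\le r^\q G_i(z)\qquad\text{for all }z\in\partial\D.
\end{equation}
Then $u_F(P_0)\le cK^{\q+2}\sum_iU_{G_i}(Z_0)$.
\end{lemma}

\begin{proof}
We decompose according to the largest scale visited by the path and the position of its endpoint. For $j\ge0$ put $R_j:=2^j\delta(Z_0)$, and let $\sigma_j$ be the first time at which $\delta(Z_s)\ge R_j$. Then $\sigma_0=0$, and the events $\{\sigma_j<\tau<\sigma_{j+1}\}$ form a partition, up to a null set. Let $F_{j,0}$ be the restriction of $F$ to $\B_{2R_j}(P_0)$. For $k\ge1$, let $F_{j,k}$ be its restriction to $\B_{2^{k+1}R_j}(P_0)\setminus\B_{2^kR_j}(P_0)$. Define
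\[
v_{j,k}(P):=\Ex^P[F_{j,k}(P_\tau);\tau<\sigma_{j+1}].
\]
By Lemma \ref{lemmean}, this is a solution in $\{Z\in\D:\delta(Z)<2R_j\}\times\mathbb V$. By the strong Markov property,
\begin{equation}\label{decomp}
u_F(P_0)=\sum_{j,k\ge0}\Ex^{P_0}[v_{j,k}(P_{\sigma_j});\sigma_j<\tau].
\end{equation}

Fix $j$ and $k$. Let $G=G_i$ be given by \eqref{majorant} with $r=2^{k+1}R_j$, and put $h:=U_G$. Let $n_k$ be the largest integer less than $2^{k-2}/a_0$, and let $m_j$ be the largest integer less than $j\log2/\log(1+a_0)$, with $m_0:=0$. Both are non-negative.

Consider a point $P'=(Z',V')$ with $\delta(Z')=R_j$. Call it \emph{near} if $d(P_0,P')\le2^{k-2}R_j$, and \emph{far} otherwise. We claim that
\begin{equation}\label{claim}
v_{j,k}(P')\le cK2^{k\q}\theta^nh(Z'),\qquad\text{where }n:=\begin{cases}n_k&\text{if $P'$ is near},\\0&\text{if $P'$ is far}.\end{cases}
\end{equation}
Let $P''=(Z'',V'')\in\B_{\eps_0R_j}(P')$. We first check that every path from $P''$ which contributes to $v_{j,k}(P'')$ has $\nu>n$. This is trivial if $n=0$, so assume that $P'$ is near and $k\ge1$. By \eqref{triangle}, the endpoint of such a path satisfies
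\[
d(P'',P_\tau)\ge(2^k-2^{k-2}-\eps_0)R_j\ge2^{k-1}R_j.
\]
The path stays in $\{\delta<2R_j\}$, so by \eqref{step} each step has size at most $2a_0R_j$. Hence $\nu\ge2^{k-2}/a_0>n_k$.

Now $\nu$ and $V_\tau-V''$ depend only on the base path. Fubini's theorem, \eqref{majorant} and Lemma \ref{lemweight} therefore give
\begin{align*}
\int_{\mathbb V}\big(v_{j,k}1_{\B_{\eps_0R_j}(P')}\big)(Z'',V'')\d V''
&\le\Ex^{Z''}\Big[\int_{\mathbb V}F_{j,k}(Z_\tau,V)\d V;\ \nu>n\Big]\\
&\le(2^{k+1}R_j)^\q\,\theta^nh(Z'')\le cK(2^kR_j)^\q\,\theta^nh(Z').
\end{align*}
Together with \eqref{fibrebound} this proves \eqref{claim}.

We return to the path from $P_0$. On $\{\sigma_j<\tau\}$ we have $\nu>m_j$, by Lemma \ref{lemsteps} (ii). If in addition $P_{\sigma_j}$ is far, then $\nu>n_k$, since every step begun before $\sigma_j$ has size at most $a_0R_j$. For every event $E\subset\{\sigma_j<\tau\}$ determined at time $\sigma_j$ we have $\Ex[h(Z_{\sigma_j});E]=\Ex[G(Z_\tau);E]$. Using \eqref{claim} and \eqref{hdecay} in the near and in the far case, we obtain
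\begin{align*}
\Ex^{P_0}[v_{j,k}(P_{\sigma_j});\sigma_j<\tau]&\le cK2^{k\q}\big(\theta^{n_k+m_j}+\theta^{\max\{n_k,m_j\}}\big)h(Z_0)\\
&\le cK2^{k\q}\theta^{(n_k+m_j)/2}\sum_iU_{G_i}(Z_0).
\end{align*}
Finally, $\sum_j\theta^{m_j/2}\le cK$ and $\sum_k2^{k\q}\theta^{n_k/2}\le cK^\q$. The lemma follows from \eqref{decomp}.
\end{proof}

\subsection{Straightening the fibres}
To verify \eqref{majorant} we will use the maximal function in the variable $V$. In case (II) the slices of a ball have centres which move with the base point. The following coordinates compensate for this.

\begin{lemma}\label{lemsection}
There are at most $2^{m+1}$ Borel maps $\phi_i$ from the base space to $\mathbb V$ such that, for every $Z_0$ and $r>0$, one of them satisfies
\[
|\phi_i(Z)-\phi_i(Z_0)-\ell(Z_0,Z)|\le c(m)r^\beta\qquad\text{whenever }\rho(Z_0,Z)<r.
\]
\end{lemma}

\begin{proof}
In case (I) take the single map $\phi=0$. In case (II) we use the one-third trick. Let $i\in\{1/3,2/3\}^{m+1}$. For $k\in\mathbb Z$, partition $\R^{m+1}$ into the half-open boxes obtained from the unit cubes with corners in $\mathbb Z^{m+1}+i$ by the dilation $(X,t)\mapsto(4^kX,16^kt)$. The partitions are nested, since $4i\equiv16i\equiv i$ modulo $\mathbb Z^{m+1}$. Every point lies in the same box as the origin when $k$ is large. Let $e_k(Z)=(X^k,t^k)$ be the lower corner of the box of generation $k$ containing $Z=(X,t)$, and define
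\[
\phi_i(Z):=\sum_{k\in\mathbb Z}\big[\ell(e_{k+1}(Z),e_k(Z))-\ell(e_{k+1}(0),e_k(0))\big].
\]
The terms vanish for large $k$ and decay geometrically as $k\to-\infty$. For each $n$,
\[
\sum_{k<n}\ell(e_{k+1}(Z),e_k(Z))=\sum_{k<n}(t^{k+1}-t^k)X^{k+1}=(t^n-t)X^n+O(64^n).
\]
If $Z$ and $Z_0=(X_0,t_0)$ lie in the same box of generation $n$, then their terms with $k\ge n$ agree, and so
\[
\phi_i(Z)-\phi_i(Z_0)=(t_0-t)X^n+O(64^n)=\ell(Z_0,Z)+O(64^n).
\]
Given $r$, choose $n$ with $6r<4^n\le24r$. In each coordinate, the grid points belonging to the two shifts are at least one third of the side length apart. We can therefore choose $i$ so that $\{Z:\rho(Z_0,Z)<r\}$ lies in one box of generation $n$.
\end{proof}

\subsection{Proof of Theorem \ref{thmtransfer}}
Assume that the problem in $\D$ is solvable with constant $K\ge1$. For Borel $g\ge0$ put $\mathcal Ng:=N(U_g)$. The operator $\mathcal N$ is positively homogeneous and countably subadditive, and $\|\mathcal Ng\|_p\le K\|g\|_p$. Following Rubio de Francia \cite{R}, set
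\[
\mathcal Rg:=\sum_{n\ge0}(2K)^{-n}\mathcal N^ng.
\]
Then $g\le\mathcal Rg$ and $\|\mathcal Rg\|_p\le2\|g\|_p$, and $\mathcal Rg$ is $2K$-admissible.

Let $F\in C_c(\partial\D\times\mathbb V)$. We may assume that $F\ge0$. Let $\mathcal M$ be the Hardy--Littlewood maximal operator in the variable $V$, and put
\[
g_{i,V}(z):=\mathcal MF(z,V+\phi_i(z)).
\]
The function $(z,V)\mapsto\mathcal Rg_{i,V}(z)$ is Borel. Indeed, $U_g$ is lower semicontinuous by Lemma \ref{lemmean}, so the supremum defining $\mathcal N$ can be taken over a fixed countable dense set.

Let $\xi=(z_0,V')$ be a boundary point, let $P_0=(Z_0,V_0)\in\Gamma(\xi)$, and let $r\ge\delta(Z_0)$. Then $\B_r(P_0)\subset\B_{(a+1)r}(\xi)$. Choose $i$ by Lemma \ref{lemsection} for the point $z_0$ and the radius $(a+1)r$. Every $(z,V)\in\B_r(P_0)$ then satisfies
\[
|V-(V'-\phi_i(z_0))-\phi_i(z)|\le cr^\beta.
\]
Hence \eqref{majorant} holds with $G_i:=c\,\mathcal Rg_{i,V'-\phi_i(z_0)}$. Since $Z_0\in\gamma(z_0)$, admissibility gives $U_{G_i}(Z_0)\le2KG_i(z_0)$. By Lemma \ref{lemkey},
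\[
N(u_F)(z_0,V')\le cK^{\q+3}\sum_i\mathcal Rg_{i,V'-\phi_i(z_0)}(z_0).
\]
We raise this to the power $p$, integrate, and use the translation invariance of Lebesgue measure in each fibre. The result is
\begin{align*}
\|N(u_F)\|_p^p&\le cK^{p(\q+3)}\sum_i\int_{\mathbb V}\|\mathcal Rg_{i,V}\|_{L^p(\mu)}^p\d V\\
&\le cK^{p(\q+3)}\sum_i\int_{\mathbb V}\|g_{i,V}\|_{L^p(\mu)}^p\d V\le cK^{p(\q+3)}\|\mathcal MF\|_p^p\le cK^{p(\q+3)}\|F\|_p^p.
\end{align*}
This completes the proof of Theorem \ref{thmtransfer}.

\subsection{Proof of Theorem \ref{thmunique}}
We treat the problem in $\D\times\mathbb V$. The argument for the problem in $\D$ is the same with the variable $V$ omitted. By Theorem \ref{thmtransfer} both problems are solvable.

Every interior point has a neighbourhood which is contained in all cones whose vertices lie in some non-empty open subset of the boundary. This subset has positive measure. Consequently, on compact sets,
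\begin{equation}\label{pointwise}
|u|\le C\|N(u)\|_p,
\end{equation}
with $C$ depending on the compact set. The same holds in $\D$.

\emph{Existence.} Let $F\in L^p$, and let $F_n\in C_c$ converge to $F$ in $L^p$. By \eqref{Dp} and \eqref{pointwise}, $u_{F_n}$ converges locally uniformly to a weak solution $u$. This solution satisfies \eqref{Dp} and $\|N(u-u_{F_n})\|_p\to0$. By Remark \ref{remcont},
\[
\limsup_{\eps\to0}N_\eps(u-F(\xi))(\xi)\le N(u-u_{F_n})(\xi)+|F_n(\xi)-F(\xi)|.
\]
The right side tends to $0$ in $L^p$, so $u=F$ non-tangentially almost everywhere.

\emph{Uniqueness.} Let $u$ be a weak solution with $N(u)\in L^p$ and with non-tangential limit $0$ almost everywhere. Define
\[
w(Z):=\|u(Z,\cdot)\|_{L^p(\mathbb V)},\quad\Phi(z):=\|N(u)(z,\cdot)\|_{L^p(\mathbb V)},\quad\Phi_\eps(z):=\|N_\eps(u)(z,\cdot)\|_{L^p(\mathbb V)}.
\]
Then $\Phi\in L^p(\mu)$, and $\Phi_\eps\to0$ in $L^p(\mu)$ by dominated convergence. By \eqref{Dp} and \eqref{pointwise} in $\D$, we have $U_\Phi<\infty$ and $U_{\Phi_\eps}\to0$ at every point.

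If $Z\in\gamma(z)$, then \eqref{lift} gives $w(Z)\le\Phi(z)$, and also $w(Z)\le\Phi_\eps(z)$ when $\delta(Z)<\eps$. In particular $w$ is locally bounded, and by \eqref{fibrebound} $u$ is bounded over compact subsets of $\D$. Moreover, by \eqref{thick},
\[
\eta w\le U_\Phi\ \text{ in }\D,\qquad\eta w\le U_{\Phi_\eps}\ \text{ in }\{\delta<\eps\}.
\]
Minkowski's inequality and \eqref{chain} give $w(Z)\le\Ex^Zw(Z_{S_n})$. By the strong Markov property,
\[
\eta w(Z)\le U_{\Phi_\eps}(Z)+\Ex^Z[\Phi(Z_\tau);\ \delta(Z_{S_n})\ge\eps].
\]
Since $S_n\uparrow\tau<\infty$, the last term tends to $0$ as $n\to\infty$. Letting $\eps\to0$, we conclude that $w=0$, and hence $u=0$.

\section{A counterexample: Theorem \ref{thmexample}}\label{secexample}

For each $n$ we construct a bounded domain in which the elliptic constant is at most $c$, while the parabolic constant is at least $n^{1/p}/c$. Here $c$ depends only on $a$ and $p$, whereas $C$ may also depend on $n$. The idea is to let one piece of the boundary influence $n$ points of a single cone, with equal strength but with different delays. The delays are produced by long channels; for conditioned Brownian motion in such channels, compare \cite{BS}. We write $X=(x,y)$.

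\subsection{The channels}
Let $q:=\min\{\frac18,\frac{a-1}{2(a+1)}\}$. For $1\le i\le n+1$ put $r_i:=q^i$ and $X^i:=(0,r_i)$. Put $w_0:=r_{n+1}/(100(n+1))$ and $w_i:=(i+1)w_0$. Given a large $L$ and numbers $s_1,\dots,s_n\in[L/8,3L/4]$, let $\Omega_0$ be the union of the squares and channels
\[
(-2,2)\times(0,4),\qquad(-2,2)\times(-L-4,-L),
\]
\[
J_i:=\{|x-r_i|<w_i/2,\ -s_i<y\le0\}\cup\{|x-r_i|<w_0/2,\ -L\le y\le-s_i\},
\]
where $1\le i\le n$. Let $E:=(-1,1)\times\{-L-4\}$, and let $\omega$ be harmonic measure for $\Omega_0$.

\begin{lemma}\label{lemchannels}
The parameters can be chosen so that, for some $\mathfrak h>0$, $l>0$ and numbers $t_1,\dots,t_n$ at mutual distance greater than $2l$,
\[
\omega^{X^i}(E)\le c\mathfrak h,\qquad\Pb^{X^i}(X_\tau\in E,\ |\tau-t_i|\le l)\ge\mathfrak h/2,\qquad1\le i\le n.
\]
\end{lemma}

\begin{proof}
Let $\Omega^+:=\Omega_0\cap\{y>-L\}$. Let $E_i$ be the event that $X_\tau\in E$ and that the path first reaches the level $y=-L$ through $J_i$. For $|\lambda|\le1/2$ put
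\[
h_{i,\lambda}(X):=\Ex^X[e^{-\lambda\tau};E_i],\qquad X\in\Omega^+.
\]
The domain lies in the strip $|x|<2$, whose cross-section has first Dirichlet eigenvalue $\pi^2/16>1/2$. Hence $\Ex^Xe^{\tau/2}\le c$. The function $h_{i,\lambda}$ is positive and bounded by $c$, solves $\Delta h=\lambda h$, and vanishes on $\partial\Omega^+$ except at the lower end of $J_i$. Put
\[
k_j(\lambda):=(\lambda+\pi^2/w_j^2)^{1/2},\qquad\Psi_i(\lambda):=s_ik_i(\lambda)+(L-s_i)k_0(\lambda).
\]
We claim that, with $C$ independent of $L$, $\lambda$ and the $s_j$,
\begin{equation}\label{tube}
h_{i,\lambda}(X^i)\le Ce^{-\Psi_i(\lambda)},\qquad h_{i,0}(X^i)\ge C^{-1}e^{-\Psi_i(0)}.
\end{equation}

For the upper bound we use Carleman's method. Let $h=h_{i,\lambda}$, and let $\varphi(s)$ be the $L^2$ norm of $h$ on the cross-section of $J_i$ at $y=-s$. By Green's formula, $\varphi\varphi'=\iint(|\nabla h|^2+\lambda h^2)$, the integral being taken over $\Omega^+$ with the part of $J_i$ below this cross-section removed. This is non-negative by Poincar\'e's inequality in $x$, so the continuous function $\varphi$ is non-decreasing. On a straight piece of width $w_j$,
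\[
\varphi\varphi''+(\varphi')^2=\int(h_y^2+h_x^2+\lambda h^2)\d x\ge(\varphi')^2+k_j(\lambda)^2\varphi^2.
\]
Thus $\varphi(s')\ge\varphi(s)\cosh(k_j(\lambda)(s'-s))$ for $s<s'$ on such a piece, and $\varphi(2)\le Ce^{-\Psi_i(\lambda)}$. By local boundedness, $h\le C\varphi(2)$ on the cross-section at $y=-1$. The strong Markov property and the bound on $\Ex e^{\tau/2}$ give the first estimate in \eqref{tube}.

For the lower bound let $h=h_{i,0}$. On a straight piece of width $w_j$, the first Fourier sine coefficient $\hat h(s)$ of $h$ is positive and satisfies $\hat h''=k_j(0)^2\hat h$. Hence $\hat h(s)\ge C^{-1}e^{-k_j(0)(s'-s)}\hat h(s')$ if $s<s'$ are both at distance at least $1$ from the ends of the piece. At such depths $\hat h$ is comparable to the value of $h$ on the axis, by Harnack's inequality and the Carleson estimate for a flat boundary. Also $h(r_i,-L+1)\ge C^{-1}$. Harnack's inequality across the junction and at the upper end gives the second estimate in \eqref{tube}.

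Next we adjust the lengths $s_i$. With $s_i^0:=(i+1)L/(4i)$ and $\mathfrak h:=e^{-3\pi L/(4w_0)}$, \eqref{tube} gives
\[
\Big|\log\frac{h_{i,0}(X^i)}{\mathfrak h}-\pi\Big(\frac1{w_0}-\frac1{w_i}\Big)(s_i-s_i^0)\Big|\le C.
\]
The numbers $h_{i,0}(X^i)$ depend continuously on $(s_1,\dots,s_n)$, because almost every Brownian path avoids the corners and enters the exterior immediately after time $\tau$. By the Poincar\'e--Miranda theorem, for $L$ large we can choose $s_i=s_i^0+O(1)$ so that $h_{i,0}(X^i)=\mathfrak h$ for all $i$. The implicit constants here and below are independent of $L$. Put
\[
t_i:=\Psi_i'(0)=\frac{w_0(L+is_i)}{2\pi}=\frac{(i+5)w_0L}{8\pi}+O(1).
\]
For $\lambda=\pm L^{-1/2}$ we have $\Psi_i(\lambda)=\Psi_i(0)+\lambda t_i+O(1)$, and so $\Ex^{X^i}[e^{-\lambda(\tau-t_i)};E_i]\le C\mathfrak h$. With $l:=L^{2/3}$, Chebyshev's inequality gives
\[
\Pb^{X^i}(E_i,\ |\tau-t_i|>l)\le Ce^{-L^{1/6}}\mathfrak h.
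\]
For $L$ large this is at most $\mathfrak h/2$, and the $t_i$ are more than $2l$ apart.

It remains to bound $\omega^{X^j}(E)=\sum_ih_{i,0}(X^j)$. On the upper semicircle with centre $(r_i,0)$ and radius $r_i/4$ we have $h_{i,0}\le c\mathfrak h$, by Harnack's inequality and the Carleson estimate for a flat boundary. A path in $E_i$ starting at $X^j$ must reach this semicircle without hitting the negative $x$-axis. The probability of doing so is at most $cq^{|i-j|/2}$, by the standard estimates in the slit plane. Hence $h_{i,0}(X^j)\le cq^{|i-j|/2}\mathfrak h$, and we sum over $i$.
\end{proof}

\subsection{The domain and the measure}
We now remove a countable set, which changes the cones but not the solutions. Let $z_0:=X^{n+1}$, $\eps:=r_{n+1}$, $\delta_0:=\dist(\cdot,\partial\Omega_0)$, and
\[
B_i:=\overline B\big(X^i,(r_i-\eps)/a\big),\qquad1\le i\le n.
\]
These balls are disjoint and do not contain $z_0$. Choose a countable set $\Pi\subset\Omega_0\setminus\bigcup B_i$ which contains $z_0$, has no other accumulation point in $\Omega_0$, and satisfies
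\[
a\dist(X,\Pi)\le\min\{\delta_0(X),\ |X-z_0|,\ \eps\}
\]
for all $X\in\Omega_0$ outside the interiors of the $B_i$. Let $\Omega_n:=\Omega_0\setminus\Pi$. Since $\Pi$ is polar, the exit laws from $\Omega_n$ and $\Omega_0$ agree.

For $X\in B_i$, passing through a nearest point of $\partial B_i$, we find $a\delta(X)\le r_i-|X-X^i|\le\delta_0(X)$. Thus $a\delta\le\delta_0$ throughout $\Omega_n$. It follows that cones with vertex on $\partial\Omega_0$ are empty, and that cones with vertex in $\Pi$ are relatively compact in $\Omega_0$. Moreover,
\[
\{X^1,\dots,X^n\}\subset\gamma(z_0)\subset\textstyle\bigcup_iB_i.
\]

Let $\mu_n$ have mass $1$ at $z_0$ and masses $m_z>0$ at the other points of $\Pi$. On $\partial\Omega_0$ let
\[
\mu_n:=\mathfrak h^p\,\mathcal H^1|_E+\Lambda\,\omega^{X^1}|_{\partial\Omega_0\setminus E}.
\]
The Green function with pole $X^i$ is positive and harmonic in the lower square and vanishes on its bottom side. By reflection and Harnack's inequality, its normal derivative is comparable to a constant along $E$. Hence $\omega^{X^i}\le c\mathfrak h\,\mathcal H^1$ on $E$, by Lemma \ref{lemchannels}. Also $\omega^{X^i}\le C\omega^{X^1}$. If $\Lambda$ is large enough, H\"older's inequality therefore gives $U_{|f|}(X^i)\le c\|f\|_{L^p(\mu_n)}$ for all $i$. By Harnack's inequality,
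\[
N(U_f)(z_0)\le c\|f\|_{L^p(\mu_n)},\qquad N(U_f)(z)\le C_z\|f\|_{L^p(\mu_n)}\quad(z\in\Pi),
\]
where $C_z\ge1$ does not depend on the masses $m_z$. Choose these masses so that $\sum m_zC_z^p\le1$. Then $\mu_n$ is finite, its support is $\partial\Omega_n$, and $D^p_\E(\mu_n)$ is solvable with constant $c$.

Now let $F$ be the indicator function of $E\times[-2l,2l]$. Then $\|F\|_p^p=8l\mathfrak h^p$. By Lemma \ref{lemchannels}, $u_F(X^i,t)\ge\mathfrak h/2$ whenever $|t-t_i|\le l$. These $n$ intervals are disjoint, and $X^i\in\gamma(z_0)$. Hence
\[
\|N(u_F)\|_p^p\ge2nl(\mathfrak h/2)^p=2^{-p-2}n\,\|F\|_p^p.
\]

Finally, translate $\Omega_n$ and $\mu_n$ by $(10n,0)$, and let $\Omega$ be the union of the resulting sets and $\mu$ the sum of the resulting measures. Each cone is contained in the piece to which its vertex belongs. Thus $D^p_\E(\mu)$ is solvable and $D^p_\P(\mu\otimes\mathrm dt)$ is not. By the last statement of Theorem \ref{thmtransfer}, $D^p_\K(\mu\otimes\mathrm dY\mathrm dt)$ is not solvable either. This proves Theorem \ref{thmexample}.

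\end{document}
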